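\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\BH}{\mathcal{B}(\mathcal{H})}
\newcommand{\Ms}{\mathcal{M}_\sigma}
\newcommand{\Mm}{\mathcal{M}_{\max}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Generic maximising measures for pairs of operators]{Lyapunov-maximising measures for generic pairs of Hilbert space operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I.~D.~Morris proved that a generic pair of weighted shift operators has a unique Lyapunov-maximising measure. We prove generic uniqueness in the space of \emph{all} pairs of bounded operators on a separable infinite-dimensional Hilbert space, and show that the generic maximising measure has zero entropy. In dimension two generic uniqueness is known to fail. We also prove that the Berger--Wang formula holds for an open and dense set of pairs of operators. Within the class of weighted shifts we show that the maximising measure is unique and locally constant on an open and dense set, that every ergodic measure occurs on a nonempty open set, and that the possible sets of maximising measures are exactly the nonempty closed faces of the simplex of invariant measures.
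\end{abstract}
\maketitle

\section{Introduction and principal results}

Let $\cH$ be a separable infinite-dimensional Hilbert space, real or complex, and let $A=(A_0,A_1)\in\BH^2$ be a pair of bounded operators. For a word $w=w_0\cdots w_{n-1}$ of length $|w|=n$ in the symbols $0,1$ we write $A_w:=A_{w_{n-1}}\cdots A_{w_0}$. The joint spectral radius of $A$ and its essential counterpart are
\[\varrho(A):=\lim_{n\to\infty}\max_{|w|=n}\|A_w\|^{\frac1n},\qquad \varrho_e(A):=\lim_{n\to\infty}\max_{|w|=n}\|A_w\|_e^{\frac1n},\]
where $\|\cdot\|_e$ is the distance to the compact operators. Let $\sigma$ be the shift on $\Sigma_2:=\{0,1\}^\Z$, and let $\Ms$ be the simplex of $\sigma$-invariant Borel probability measures with its weak-* topology. The top Lyapunov exponent of $\mu\in\Ms$ is
\[\Lambda(A,\mu):=\inf_{n\geq1}\frac1n\int\log\|A_{x_0\cdots x_{n-1}}\|\,d\mu(x),\]
the infimum being also a limit. One has $\log\varrho(A)=\max_\mu\Lambda(A,\mu)$, see \cite[Appendix A]{Mo13}. The measures which attain this maximum are called \emph{maximising}, and we denote the set of them by $\Mm(A)$. Since $\Lambda(A,\cdot)$ is affine and upper semicontinuous, $\Mm(A)$ is a nonempty closed face of $\Ms$. In particular it is the closed convex hull of its ergodic elements.

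Interest in these measures goes back to the finiteness question of Lagarias and Wang \cite{LaWa95} and Gurvits \cite{Gu95}, answered negatively by Bousch and Mairesse \cite{BoMa02}. For Birkhoff averages over the shift the typical behaviour is well understood. A generic Lipschitz function has a unique maximising measure \cite{CoLoTh01,Je06a}, which has zero entropy \cite{Mo08} and is in fact periodic \cite{Co16}; Hao, Koval and Li \cite{HaKoLi26} have recently shown that periodicity is also prevalent. For matrices the situation is different. Uniqueness holds in certain special families (see for example \cite{Ga25}), but Bochi and Laskawiec \cite{BoLa23} found a nonempty open set of pairs of $2\times2$ matrices with two distinct ergodic maximising measures.

In infinite dimensions the only generic results known to us are those of Morris. Fix an orthonormal basis $(e_i)_{i\in\Z}$ of $\cH$. For a bounded function $\phi\colon\{0,1\}\times\Z\to\mathbb R$ define a pair of weighted shifts $L^\phi$ by $L^\phi_ae_i:=e^{\phi(a,i)}e_{i+1}$, and let $\cW\subset\BH^2$ be the set of these pairs. The map $\phi\mapsto L^\phi$ is a homeomorphism from $\ell_\infty(\{0,1\}\times\Z)$ onto $\cW$.

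\begin{theorem}[{Morris \cite[Theorems 1.3--1.5]{Mo15}}]\label{th:morris}
The pairs with a unique maximising measure form a dense $G_\delta$ subset of $\cW$. Every measure with uniquely ergodic support is the unique maximising measure throughout some nonempty open subset of $\cW$. There is a pair in $\cW$ for which a maximising measure has the same support as a non-maximising one.
\end{theorem}

Weighted shifts form a nowhere dense subset of $\BH^2$, and the proof of Theorem \ref{th:morris} relies on an explicit formula for the norms of their products. Our main result shows that generic uniqueness requires no such structure.

\begin{theorem}\label{th:main}
There is a dense $G_\delta$ subset of $\BH^2$, in the norm topology, every element of which has a unique maximising measure. This measure has zero entropy.
\end{theorem}

One step of the proof is of independent interest. Write $r(\cdot)$ for the spectral radius. The formula $\varrho(A)=\sup_w r(A_w)^{1/|w|}$ of Berger and Wang \cite{BeWa92} holds for matrices, but Gurvits \cite{Gu95} showed that it can fail for weighted shifts. Such failures turn out to be exceptional.

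\begin{theorem}\label{th:qc}
The set $\cQ:=\{A\in\BH^2\colon\varrho_e(A)<\varrho(A)\}$ is open and dense. In particular, on an open and dense subset of $\BH^2$ the joint spectral radius is continuous and the Berger--Wang formula holds.
\end{theorem}

Inside $\cW$ we strengthen all three parts of Theorem \ref{th:morris}. For an ergodic measure $\mu$ let $\mathcal U_\mu$ be the interior, relative to $\cW$, of the set $\{L\in\cW\colon\Mm(L)=\{\mu\}\}$.

\begin{theorem}\label{th:lock}
For every ergodic $\mu\in\Ms$, the closure of $\mathcal U_\mu$ in $\cW$ is $\{L\in\cW\colon\mu\in\Mm(L)\}$. Consequently every $\mathcal U_\mu$ is nonempty, and $\bigcup_\mu\mathcal U_\mu$ is an open and dense subset of $\cW$ on which the maximising measure is unique and locally constant.
\end{theorem}

For example, the Bernoulli measure of entropy $\log2$ is uniquely maximising on a nonempty open subset of $\cW$. On that set the maximising measures are not characterised by their supports. Our last result answers, for weighted shifts, the question raised in \cite[\S1]{Mo15} of which sets of measures can be maximising.

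\begin{theorem}\label{th:face}
A subset of $\Ms$ equals $\Mm(L)$ for some $L\in\cW$ if and only if it is a nonempty closed face of $\Ms$.
\end{theorem}

We have not been able to decide whether the measure in Theorem \ref{th:main} is generically periodic, which would be an operator analogue of a conjecture of Maesumi \cite{Ma08}. Nor do we know whether uniqueness holds on an open and dense subset of $\BH^2$. By Theorem \ref{th:lock}, generic periodicity and generic zero entropy are both false in $\cW$.

The idea behind Theorem \ref{th:main} is as follows. By a theorem of Voiculescu, a small perturbation of $A$ has a direct summand of infinite multiplicity. We use that summand as a memory which records the last few symbols applied, and feed its contents back so as to reward chosen words. In \S\ref{se:basic} we collect the background material, and in \S\ref{se:shifts} we treat weighted shifts. In \S\ref{se:main} we deduce Theorem \ref{th:main} from Theorem \ref{th:qc} and three propositions. The memory is constructed in \S\ref{se:memory}, and the outstanding proofs occupy \S\S\ref{se:qc}--\ref{se:close}.

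\section{Some fundamental observations}\label{se:basic}

A \emph{pair} will mean a pair of bounded operators on some separable Hilbert space, with norm $\|A\|:=\max_a\|A_a\|$. The empty word gives the identity operator, and $A_{uv}=A_vA_u$. We write $[w]$ for the cylinder $\{x\colon x_0\cdots x_{|w|-1}=w\}$, and $E^\infty$ for the direct sum of countably many copies of a pair $E$. Real operators are complexified whenever spectra or complex parameters are involved, which changes neither norms nor essential norms. The functions $\varrho$, $\varrho_e$ and $(A,\mu)\mapsto\Lambda(A,\mu)$ are upper semicontinuous, being infima of upper semicontinuous functions.

We call $A$ \emph{product bounded} if $\varrho(A)>0$ and $\sup_w\varrho(A)^{-|w|}\|A_w\|<\infty$. If in addition $\varrho(A)=1$, then $N(z):=\sup_w|A_wz|$ is an equivalent norm, which we call the \emph{extremal norm}. The induced operator norm, also denoted by $N$, satisfies $N(A_a)\leq1$.

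Suppose that $A$ has a closed invariant subspace $M$. Let $A'$ be the restriction to $M$, let $A''$ be the compression to $M^\perp$, and let $X$ be the off-diagonal corner. The corner of $A_w$ is then $\sum_{w=uav}A'_vX_aA''_u$, and the following facts result.
\begin{enumerate}[(T1)]
\item $\varrho(A)=\max\{\varrho(A'),\varrho(A'')\}$, and $\varrho_e(A'),\varrho_e(A'')\leq\varrho_e(A)$.
\item If $A'$ and $A''$ have different joint spectral radii, and the one with the larger radius is product bounded, then $A$ is product bounded.
\item If $\varrho(A')<1$, $z\in M^\perp$ and $\sup_w|A''_wz|<\infty$, then $\sup_w|A_wz|<\infty$.
\end{enumerate}

We shall use the generalised Berger--Wang formula of Shulman and Turovski\u{\i} \cite{ShTu00} (see also \cite{Mo12}), which states that
\begin{equation}\label{eq:gbw}\varrho(A)=\max\Big\{\varrho_e(A),\ \sup_{|w|\geq1}r(A_w)^{1/|w|}\Big\}.\end{equation}

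\begin{lemma}\label{le:usc}
The set $\cQ$ is open and $\varrho$ is continuous on $\cQ$. If $g\colon\Ms\to\mathbb R$ is upper semicontinuous, then so is the function $A\mapsto\max_{\mu\in\Mm(A)}g(\mu)$ on $\cQ$.
\end{lemma}
\begin{proof}
Let $\varrho_e(A)<c<\varrho(A)$. By \eqref{eq:gbw} some $A_w$ has spectral radius greater than $c^{|w|}$, while its essential spectral radius is less than $c^{|w|}$. It therefore has an isolated spectral point of modulus greater than $c^{|w|}$, so that $r(B_w)>c^{|w|}$ and $\varrho(B)>c$ for all $B$ near $A$. Together with the upper semicontinuity of $\varrho$ and $\varrho_e$ this gives the first statement.

If $A^k\to A\in\cQ$, $\mu_k\in\Mm(A^k)$ and $\mu_k\to\mu$, then $\log\varrho(A)=\lim\Lambda(A^k,\mu_k)\leq\Lambda(A,\mu)$, so $\mu\in\Mm(A)$. The second statement follows by compactness of $\Ms$.
\end{proof}

We also require the following theorem \cite{Vo76}; for the version with real scalars see Kasparov \cite{Ka80}.

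\begin{theorem}[Voiculescu]
Let $\mathfrak A\subset\BH$ be a separable $C^*$-algebra containing $I$. Let $\pi$ be a unital representation of $\mathfrak A$ on a separable Hilbert space $\cK$ which vanishes on the compact elements of $\mathfrak A$. Then there are unitaries $U_n\colon\cH\to\cH\oplus\cK$ such that $\|U_n^*(T\oplus\pi(T))U_n-T\|\to0$ for every $T\in\mathfrak A$.
\end{theorem}

Let $\mathfrak A$ be generated by $I,A_0,A_1$, and take for $\pi$ countably many copies of a faithful representation of the image of $\mathfrak A$ in the Calkin algebra. This yields the form in which we use the theorem.

\begin{lemma}\label{le:absorb}
For every $A\in\BH^2$ there is a pair $E$ on a space $\cK\neq0$ with $\varrho(E)=\varrho_e(A)$ and the following property. Every pair $X$ on $\cH\oplus\cK^\infty$ with $\|X-A\oplus E^\infty\|<\varepsilon$ is unitarily equivalent to some $A'\in\BH^2$ with $\|A'-A\|<\varepsilon$.
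\end{lemma}

\section{Proof of Theorems \ref{th:lock} and \ref{th:face}}\label{se:shifts}

In this section we write $\beta(\phi):=\log\varrho(L^\phi)$ and $\Mm(\phi):=\Mm(L^\phi)$. As in \cite{Mo15} we have
\begin{equation}\label{eq:norm}\log\big\|L^\phi_{x_0\cdots x_{n-1}}\big\|=\sup_{k\in\Z}\sum_{i=0}^{n-1}\phi(x_i,k+i).\end{equation}
Hence $\beta(\phi)$ and $\Lambda(L^\phi,\mu)$ are $1$-Lipschitz in $\phi$. Moreover, uniformly over $y\in\Sigma_2$ and intervals $J\subset\Z$,
\begin{equation}\label{eq:upper}\sum_{i\in J}\phi(y_i,i)\leq|J|\beta(\phi)+o(|J|)\qquad\text{as }|J|\to\infty.\end{equation}
We say that a sequence of intervals $J_j$ with $|J_j|\to\infty$ is \emph{optimal for $(\phi,y,\mu)$} if
\[\frac1{|J_j|}\sum_{i\in J_j}\delta_{\sigma^iy}\to\mu\qquad\text{and}\qquad\frac1{|J_j|}\sum_{i\in J_j}\phi(y_i,i)\to\beta(\phi).\]
Following \cite{Mo15}, we call $z\in\Sigma_2$ \emph{uniformly greedy} for $\phi$ if $\inf_i(\phi(z_i,i)-\phi(1-z_i,i))>0$.

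\begin{lemma}\label{le:opt}
Let $\mu\in\Mm(\phi)$ be ergodic.
\begin{enumerate}[(i)]
\item For some $y\in\Sigma_2$ there is an optimal sequence for $(\phi,y,\mu)$.
\item Let $\gamma>0$, and suppose that $\phi(z_i,i)\geq\phi(y_i,i)+\gamma$ whenever $z_i\neq y_i$. Then any optimal sequence for $(\phi,y,\mu)$ is optimal for $(\phi,z,\mu)$.
\end{enumerate}
In particular, if $z$ is uniformly greedy then there is an optimal sequence for $(\phi,z,\mu)$.
\end{lemma}
\begin{proof}
By the Birkhoff and subadditive ergodic theorems there is a $\mu$-generic point $x$ for which \eqref{eq:norm} equals $n\beta(\phi)+o(n)$. Choose $n_j\to\infty$ with $\sum_{l<j}n_l=o(n_j)$, and choose $k_j$ attaining the supremum in \eqref{eq:norm} for $n=n_j$ to within $1$. Let $J_j:=[k_j,k_j+n_j)$. Put $y_i:=x_{i-k_j}$, where $j$ is least such that $i\in J_j$, and $y_i:=0$ if there is no such $j$. Then $y_i=x_{i-k_j}$ for all but $o(n_j)$ elements of $J_j$, which proves (i).

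In (ii), applying \eqref{eq:upper} to $z$ shows that $y$ and $z$ differ at only $o(|J_j|)$ elements of $J_j$. Neither limit is therefore affected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lock}]
The set $\{\phi\colon\mu\in\Mm(\phi)\}$ is closed. It thus suffices to show that if $\mu\in\Mm(\phi)$ is ergodic and $\varepsilon>0$, then there is $\phi_*$ with $|\phi_*-\phi|_\infty\leq3\varepsilon$ such that $\Mm(\psi)=\{\mu\}$ whenever $|\psi-\phi_*|_\infty\leq\varepsilon$. The remaining assertions follow because every measure is maximising for $\phi=0$, and every $\phi$ has an ergodic maximising measure.

Take $y$ and $(J_j)$ from Lemma \ref{le:opt}(i). Let $z_i:=1-y_i$ if $\phi(1-y_i,i)\geq\phi(y_i,i)+\varepsilon/2$, and $z_i:=y_i$ otherwise. Then $(J_j)$ is optimal for $(\phi,z,\mu)$, and $\phi(z_i,i)\geq\phi(1-z_i,i)-\varepsilon/2$ for all $i$.

Choose a compact set $K$ of $\mu$-generic points with $\mu(K)>3/4$, and clopen sets $C_1\supseteq C_2\supseteq\cdots$ whose intersection is $K$. After passing to a subsequence of $(J_j)$ we may assume that $G_j:=\{i\in J_j\colon\sigma^iz\in C_j\}$ has at least $\frac34|J_j|$ elements for every $j$. Let $G:=\bigcup_jG_j$ and define
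\[\phi_*(z_i,i):=\phi(z_i,i)+3\varepsilon\chi_G(i),\qquad\phi_*(1-z_i,i):=\phi(1-z_i,i)-3\varepsilon.\]
If $|\psi-\phi_*|_\infty\leq\varepsilon$ then $z$ is uniformly greedy for $\psi$, with margin at least $\varepsilon/2$. Averaging over $J_j$ gives
\begin{equation}\label{eq:gain}\beta(\psi)\geq\beta(\phi)+\tfrac94\varepsilon-\varepsilon.\end{equation}

Suppose that $\nu\in\Mm(\psi)$ is ergodic and $\nu\neq\mu$. Let $(I_j)$ be optimal for $(\psi,z,\nu)$. For each $l$, all but finitely many $i\in G$ satisfy $\sigma^iz\in C_l$, so $\limsup_j|G\cap I_j|/|I_j|\leq\nu(C_l)$. Since $\nu(C_l)\to\nu(K)=0$, the set $G$ has density zero along $(I_j)$. Averaging $\psi(z_i,i)$ over $I_j$ and using \eqref{eq:upper} we obtain $\beta(\psi)\leq\beta(\phi)+\varepsilon$, contrary to \eqref{eq:gain}. Hence $\mu$ is the only ergodic element of $\Mm(\psi)$, and $\Mm(\psi)=\{\mu\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:face}]
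Necessity was noted in the introduction. Let $\mathcal F$ be a nonempty closed face. Every closed face of a metrisable Choquet simplex is the zero set of a non-positive continuous affine function \cite[\S II.5]{Al71}, and every continuous affine function on $\Ms$ is given by integration against a continuous function \cite{Je06b}. So there is a continuous $f\colon\Sigma_2\to\mathbb R$ such that $\int f\,d\nu\leq0$ for all $\nu\in\Ms$, with equality exactly on $\mathcal F$. Take $z$ with dense orbit, and put
\[\phi(z_i,i):=f(\sigma^iz),\qquad\phi(1-z_i,i):=f(\sigma^iz)-1.\]
Since $\limsup_n\max_x\frac1n\sum_{i<n}f(\sigma^ix)\leq0$, we have $\beta(\phi)\leq0$. Letting $\sigma^kz$ approach $x$ shows that \eqref{eq:norm} is at least $\sum_{i<n}f(\sigma^ix)$, whence $\Lambda(L^\phi,\nu)\geq\int f\,d\nu$. Thus $\beta(\phi)=0$ and $\mathcal F\subseteq\Mm(\phi)$.

Conversely, if $\nu\in\Mm(\phi)$ is ergodic then there is an optimal sequence for $(\phi,z,\nu)$, and averaging along it gives $\int f\,d\nu=0$. Hence $\Mm(\phi)\subseteq\mathcal F$.
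\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{se:main}

We deduce Theorem \ref{th:main} from Theorem \ref{th:qc} and the next three results, whose proofs are given later.

\begin{proposition}\label{pr:bounded}
Product bounded pairs are dense in $\cQ$.
\end{proposition}

\begin{proposition}\label{pr:tilt}
Let $A\in\cQ$ be product bounded with $\varrho(A)=1$, and let $\varepsilon,\eta>0$. There is $\kappa>0$ with the following property. Suppose that $m\geq1$, that $S$ is a union of cylinders $[\omega]$ with $|\omega|=m$, and that $\mu\in\Ms$ satisfies $\Lambda(A,\mu)\geq-e^{-\kappa m}$. Then there is $A'\in\BH^2$ with $\|A'-A\|<\varepsilon$ such that $\nu(S)\geq\mu(S)-\eta$ for every $\nu\in\Mm(A')$.
\end{proposition}

\begin{proposition}\label{pr:close}
Let $A\in\cQ$ be product bounded with $\varrho(A)=1$. There is $c>0$ such that for every large $n$ some measure $\mu_n$, supported on a periodic orbit of period $e^{o(n)}$, satisfies $\Lambda(A,\mu_n)\geq-e^{-cn}$.
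\end{proposition}

The Baire category scheme below is that of \cite{Je06a,Mo15} for uniqueness and that of \cite{Mo08} for entropy. The new ingredient is Proposition \ref{pr:tilt}, which replaces the addition of a function to a potential.

\begin{proof}[Proof of Theorem \ref{th:main}]
For a nonempty word $\omega$ and $\eta>0$ let
\begin{align*}
\mathcal O_{\omega,\eta}&:=\{A\in\cQ\colon|\mu([\omega])-\nu([\omega])|<\eta\text{ for all }\mu,\nu\in\Mm(A)\},\\
\mathcal Z_\eta&:=\{A\in\cQ\colon h(\nu)<\eta\text{ for all }\nu\in\Mm(A)\}.
\end{align*}
The entropy $h$ is upper semicontinuous on $\Ms$, so these sets are open by Lemma \ref{le:usc}. Their intersection over all $\omega$ and all rational $\eta$ consists of pairs with a unique maximising measure, of zero entropy. By Baire's theorem it suffices to show that each set is dense. The sets are invariant under positive scaling, so by Theorem \ref{th:qc} and Proposition \ref{pr:bounded} we need only approximate a product bounded $A\in\cQ$ with $\varrho(A)=1$.

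Choose $\mu\in\Mm(A)$ with $\mu([\omega])$ as large as possible. By Lemma \ref{le:usc}, if $\varepsilon$ is small then every $A'$ with $\|A'-A\|<\varepsilon$ lies in $\cQ$ and satisfies $\nu([\omega])<\mu([\omega])+\eta/2$ for all $\nu\in\Mm(A')$. Since $\Lambda(A,\mu)=0$, Proposition \ref{pr:tilt} provides such an $A'$ for which also $\nu([\omega])\geq\mu([\omega])-\eta/2$ for all $\nu\in\Mm(A')$. Then $A'\in\mathcal O_{\omega,\eta}$.

Next let $\kappa$ correspond to $\varepsilon$ and $\eta/2$ in Proposition \ref{pr:tilt}. Take $c$ and $\mu_n$ from Proposition \ref{pr:close}, and put $m:=\lfloor cn/\kappa\rfloor$. Let $S$ be the union of the cylinders of length $m$ which have positive $\mu_n$-measure; there are $e^{o(m)}$ of these. We obtain $A'$ within $\varepsilon$ of $A$ such that $\nu(S)\geq1-\eta/2$ for every $\nu\in\Mm(A')$. For such $\nu$,
\[h(\nu)\leq-\frac1m\sum_{|w|=m}\nu([w])\log\nu([w])\leq\frac{\log2+o(m)}m+\frac\eta2\log2.\]
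Hence $A'\in\mathcal Z_\eta$ when $n$ is large.
\end{proof}

\section{Construction of a memory}\label{se:memory}

The creation operators on the space of words record a word perfectly, but they need not be close to a given pair. The next lemma shows that their behaviour can be recovered, at polynomial cost, from a small perturbation of any pair of infinite multiplicity. The extrapolation by Blaschke products used in the proof is classical. We write $\delta_{w,\omega}$ for the Kronecker symbol.

\begin{lemma}\label{le:memory}
Let $E$ be a pair on $\cK\neq0$ with $\varrho(E)\leq1$, and let $\varepsilon>0$. There are $C\geq1$ and $\gamma\in(0,1)$ with the following property. For every $m\geq1$ and $\eta\in(0,1)$ there exist a pair $D$ on $\cK^\infty$, a unit vector $b$, and vectors $y_\omega$ indexed by the words of length $m$, such that for all words $w$ and all such $\omega$:
\begin{enumerate}[(i)]
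\item $\|D-E^\infty\|\leq\varepsilon$ and $\|D_w\|\leq C\gamma^{|w|}$;
\item $|y_\omega|\leq(2^m/\eta)^C$;
\item $|\langle D_wb,y_\omega\rangle-\delta_{w,\omega}|\leq\eta\gamma^{|w|}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\theta\in(0,1/4)$ with $3\theta\|E\|+\theta\leq\varepsilon$, and put $\alpha:=\theta/4$ and $\gamma:=1-\theta/4$. Since $\varrho(E)\leq1$ there is $C_0\geq1$ such that $(1-\theta)^{|w|}\|E_w\|\leq C_0(1-\theta/2)^{|w|}$ for all $w$. Let $\mathcal L$ be the Hilbert space with an orthonormal basis $(f_u)$ indexed by all words, and define isometries $Y_af_u:=f_{ua}$. On $\cK\otimes\mathcal L$ consider the pairs
\[D(s)_a:=sE_a\otimes I+\alpha I\otimes Y_a.\]
Expanding the product shows that, for complex $s$ with $|s|\leq1-\theta$,
\[\|D(s)_w\|\leq C_0(1-\theta/2+\alpha)^{|w|}=C_0\gamma^{|w|}.\]
Fix a unit vector $\xi\in\cK$. The polynomial
\[g(\zeta):=\alpha^{-m}\big\langle D((1-\theta)\zeta)_w(\xi\otimes f_\emptyset),\,\xi\otimes f_\omega\big\rangle\]
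satisfies $g(0)=\delta_{w,\omega}$, and $|g|\leq C_0\alpha^{-m}\gamma^{|w|}$ on the closed unit disc.

Let $q$ be the least integer such that $(1-\theta)^qC_0\alpha^{-m}\leq\eta$, so that $1\leq q=O(\log(2^m/\eta))$. For $1\leq j\leq q$ put $a_j:=1-\theta-(j-1)\theta/q$, and define
\[\Theta(\zeta):=\prod_{j=1}^q\frac{\zeta-a_j}{1-a_j\zeta},\qquad c_j:=-\frac{\Theta(0)}{a_j\Theta'(a_j)}\in\mathbb R.\]
Integrating $\Theta(0)g(\zeta)/(\zeta\Theta(\zeta))$ around the unit circle, on which $|\Theta|=1$, gives
\begin{equation}\label{eq:extrap}\Big|g(0)-\sum_{j=1}^qc_jg(a_j)\Big|\leq|\Theta(0)|\max_{|\zeta|=1}|g(\zeta)|\leq\eta\gamma^{|w|}.\end{equation}
Furthermore
\[|\Theta'(a_j)|\geq\prod_{l\neq j}|a_j-a_l|=(\theta/q)^{q-1}(j-1)!\,(q-j)!\geq(\theta/2)^{q-1}e^{-q},\]
and since $a_j\geq1/2$ it follows that $|c_j|\leq(2e/\theta)^q$. Now set
\[D:=\bigoplus_{j=1}^qD((1-\theta)a_j),\qquad b:=q^{-\frac12}\bigoplus_{j=1}^q\xi\otimes f_\emptyset,\qquad y_\omega:=q^{\frac12}\alpha^{-m}\bigoplus_{j=1}^qc_j\,\xi\otimes f_\omega,\]
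and identify $\bigoplus_jE\otimes I$ with $E^\infty$. Clause (i) holds because $1-3\theta\leq(1-\theta)a_j\leq1-\theta$. Clause (ii) follows from the bounds on $q$ and $c_j$, and clause (iii) is \eqref{eq:extrap}.
\end{proof}

\section{Proof of Theorem \ref{th:qc}}\label{se:qc}

In view of \eqref{eq:gbw} and Lemma \ref{le:usc} we need only prove density. The argument is in the spirit of the Kreiss matrix theorem: stability under all small perturbations forces a polynomial bound on transient growth.

Suppose that $\varrho=\varrho_e$ throughout a nonempty open set. Adding a small multiple of $I$ to $A_0$ if necessary, and rescaling, we may assume that this set contains a pair $A$ with $\varrho(A)=1$. Let $E$ be given by Lemma \ref{le:absorb}, so that $\varrho(E)=1$. We may assume that $\cK$ is complex, since in the real case $E^\infty$ is equivalent, as a real pair, to the sum of countably many copies of the complexification of $E$. By Lemma \ref{le:absorb} there is $\delta>0$ such that every pair $X$ on $\cK\oplus\cK^\infty$ satisfies
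\begin{equation}\label{eq:stable}\|X-E\oplus E^\infty\|\leq2\delta\ \text{ and }\ \varrho_e(X)\leq1\quad\Longrightarrow\quad\varrho(X)\leq1.\end{equation}
Indeed, for such $X$ we have $\varrho(X)\leq\varrho(A\oplus X)=\varrho_e(A\oplus X)\leq1$. Fix $\lambda>1$ with $(\lambda-1)\|E\|\leq\delta$, and put $M:=\lambda\|E\|>1$. Let $n$ be a large integer.

We first create large transient growth. Choose a word $w_*$ of length $n$ and a unit vector $\xi_*$ with $|E_{w_*}\xi_*|\geq1/2$. Let $P$ be the orthogonal projection onto the span of the vectors $E_{w'}\xi_*$, where $w'$ runs over the prefixes of $w_*$, and put $B_a:=(I+(\lambda-1)P)E_a$. Among the words of length at most $n$, let $w$ be one for which $G:=\|B_w\|$ is largest. Then
\begin{equation}\label{eq:G}\lambda^n/2\leq\|B_{w_*}\|\leq G\leq M^{|w|}.\end{equation}
Let $m$ be the least integer with $2^m>4n$, and put $p:=|w|+m+2$. For large $n$, \eqref{eq:G} gives $m\leq|w|$, and so $2m\leq p<2^m$.

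We claim that there is a word $\omega$ of length $m$ which occurs exactly once in the cyclic word $x:=w0\omega0$, indexed by $\Z/p\Z$. Let $\Omega$ be the set of positions occupied by $\omega$. A second occurrence at offset $d\neq0$ means that $x_i=x_{i+d}$ for all $i\in\Omega$. The complement of $\Omega$ is an interval of length at least $p/2\geq\gcd(d,p)$, so it meets every orbit of $i\mapsto i+d$. These equations therefore determine $\omega$. Each offset thus excludes at most one word, and since $p<2^m$ the claim follows.

Apply Lemma \ref{le:memory} with $\varepsilon:=\delta$ and $\eta:=(4p^2M^m)^{-1}$, and write $y:=y_\omega$. Choose unit vectors $u,v\in\cK$ with $|\langle B_wu,v\rangle|\geq G/2$. For complex $t$ with $|t|\leq t_0:=\delta/|y|$, define a pair on $\cK\oplus\cK^\infty$ by
\[X(t)_a(\xi,\zeta):=\big(B_a\xi+t\langle\zeta,y\rangle u,\ D_a\zeta+\delta\langle\xi,v\rangle b\big).\]
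This is a finite-rank perturbation of $E\oplus D$, and it lies within $2\delta$ of $E\oplus E^\infty$. Hence $\varrho(X(t))\leq1$ by \eqref{eq:stable}.

On the direct sum of $p$ copies of $\cK\oplus\cK^\infty$, consider the operator which maps the $i$th copy to the $(i+1)$st by $X(t)_{x_i}$ for each $i\in\Z/p\Z$. It has the form $\mathbf X+t\mathbf F$, where $\mathbf F$ has rank at most $p$. Its $p$th power is block diagonal with products of length $p$ as its blocks, so its spectral radius is at most $1$. For $|z|<1$ put $\mathbf R(z):=z(I-z\mathbf X)^{-1}\mathbf F$. Then
\[I-t\mathbf R(z)=(I-z\mathbf X)^{-1}\big(I-z(\mathbf X+t\mathbf F)\big)\]
is invertible whenever $|t|\leq t_0$. The eigenvalues of $\mathbf R(z)$ therefore have modulus at most $1/t_0$, and so $|\tr\mathbf R(z)|\leq p/t_0$. Cauchy's estimate for the coefficient of $z^p$ gives
\begin{equation}\label{eq:trace}\big|\tr(\mathbf X^{p-1}\mathbf F)\big|\leq p|y|/\delta.\end{equation}

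On the other hand, writing $W_i:=x_{i+1}\cdots x_{i+p-1}$, we compute directly that
\[\tr(\mathbf X^{p-1}\mathbf F)=\delta\sum_{i\in\Z/p\Z}\ \sum_{W_i=w'aw''}\langle B_{w'}u,v\rangle\langle D_{w''}b,y\rangle.\]
There are fewer than $p^2$ terms. In each of them $|w'|\leq n+m$, so $\|B_{w'}\|\leq M^mG$. Exactly one term has $w''=\omega$, and in that term $w'=w$. By Lemma \ref{le:memory}(iii),
\[\big|\tr(\mathbf X^{p-1}\mathbf F)\big|\geq\delta\big(G/2-p^2\eta M^mG\big)=\delta G/4.\]
Combining this with \eqref{eq:G}, \eqref{eq:trace} and Lemma \ref{le:memory}(ii) yields
\[\lambda^n/2\leq G\leq4\delta^{-2}p\,(4p^22^mM^m)^C,\]
where $C$ does not depend on $n$. Since $p=O(n)$ and $m=O(\log n)$, the right-hand side is bounded by a polynomial in $n$. This contradiction proves the theorem.\qed

\section{Proof of Proposition \ref{pr:bounded}}

Irreducible sets of matrices are product bounded (see \cite{El95}), and related results for operators appear in \cite{ShTu00}. We need the following variant.

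\begin{lemma}\label{le:split}
Let $A$ be a pair with $\varrho_e(A)<\varrho(A)=1$.
\begin{enumerate}[(i)]
\item Some nonzero vector $v$ satisfies $\sup_w|A_wv|<\infty$.
\item If $A$ is not product bounded, then it has a closed invariant subspace $M$ such that the restriction to $M$ and the compression to $M^\perp$ both have joint spectral radius $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (i) fails. For a unit vector $v$ let $\ell(v)$ be the least length of a word $w$ with $|A_wv|>2$. The function $\ell$ is finite and locally bounded. Starting from any unit vector $v_0$, choose such a shortest word $w^k$ for $v_k$ and put $v_{k+1}:=A_{w^k}v_k/|A_{w^k}v_k|$.

Along the trajectory of $v_0$ under $w^0w^1\cdots$, the norm at the end of each block exceeds all earlier norms. Hence for $k\geq n$ the vector $v_k$ lies in the image of the unit ball under some $A_u$ with $|u|=n$. Since $\max_{|u|=n}\|A_u\|_e\to0$, the sequence $(v_k)$ is precompact. So $\ell(v_k)\leq L$ for some $L$ and all $k$. This gives $\varrho(A)\geq2^{1/L}$, a contradiction.

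For (ii) let $G(n):=\max_{|w|\leq n}\|A_w\|$, which tends to infinity, and define a continuous seminorm by
\[p(v):=\limsup_{n\to\infty}\frac1{G(n)}\max_{|w|=n}|A_wv|\leq|v|.\]
Since $G(n)\leq G(n+1)\leq\|A\|G(n)$, we have
\begin{equation}\label{eq:p}p(v)\leq\max_ap(A_av)\leq\|A\|p(v).\end{equation}
In particular $M:=\ker p$ is closed and invariant.

We claim that $p\neq0$. Fix $n$ such that $\|A_u\|_e<1/4$ whenever $|u|=n$. Choose words $w^k$ with $\|A_{w^k}\|=G(|w^k|)=:G_k\to\infty$, and unit vectors $v_k$ with $|A_{w^k}v_k|\geq\frac34G_k$. Passing to a subsequence, we may assume that all the $w^k$ begin with the same word $u$ of length $n$, and that $v_k\to v$ weakly. Then
\[|A_{w^k}(v_k-v)|\leq G_k|A_u(v_k-v)|\leq G_k\big(\tfrac12+o(1)\big),\]
so that $p(v)\geq1/4$, as claimed.

Iterating \eqref{eq:p} gives $\max_{|w|=n}\operatorname{dist}(A_wv,M)\geq p(v)$ for every $n$. The compression to $M^\perp$ therefore has joint spectral radius $1$. By (T1) and (i), some nonzero $z\in M^\perp$ has a bounded orbit under this compression. If the restriction to $M$ had joint spectral radius less than $1$, then $z$ would have a bounded orbit under $A$ by (T3). This would give $p(z)=0$, which is impossible since $z\notin M$.
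\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:bounded}]
Let $A\in\cQ$, normalised so that $\varrho(A)=1$. Given a finite chain $0=M_0\subset\cdots\subset M_k=\cH$ of closed invariant subspaces, let $P_j$ be the orthogonal projection onto $M_j\ominus M_{j-1}$. Call the diagonal block $P_jAP_j$ \emph{critical} if its joint spectral radius is $1$. By (T1) every chain has a critical block.

Choose $n$ and finite-rank operators $F_u$ with $\|A_u-F_u\|<1/2$ for all $|u|=n$. For each critical block there is some $u$ with $\|P_jA_uP_j\|\geq1$, and hence $\|P_jF_uP_j\|\geq1/2$. Since $\sum_j\|P_jF_uP_j\|$ is at most the trace norm of $F_u$, the number of critical blocks is bounded independently of the chain.

Take a chain for which this number is largest. Each of its critical blocks is product bounded, since otherwise Lemma \ref{le:split}(ii) would refine the chain to one with more critical blocks. Multiply one critical block by $1+\delta$, where $\delta>0$ is small, and leave all other entries unchanged. The resulting pair is close to $A$, and by (T1) and (T2) it is product bounded.
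\end{proof}

\section{Proof of Proposition \ref{pr:tilt}}

Let $E$ be given by Lemma \ref{le:absorb}, and fix $\delta>0$ with $\delta(2+\|A\|)<\varepsilon$. Let $\vartheta\in(0,1)$ be a small number, to be chosen in terms of $A$, $\varepsilon$ and $\eta$ only. Throughout the proof $C$ and $C_1$ denote constants which depend only on $A$ and $\delta$, and $C$ may change from line to line. Apply Lemma \ref{le:memory} to $E$, with $\delta$ in place of $\varepsilon$ and $2^{-m}\vartheta$ in place of $\eta$.

On $\cH\oplus(\cK^\infty\otimes\cH)$ define a pair $B$ and an operator $R$ by
\begin{align*}
B_a(v,\zeta)&:=\big(A_av,\ (D_a\otimes I)\zeta+\delta\,b\otimes A_av\big),\\
R(v,k\otimes h)&:=\Big(\delta^{-1}\sum_{|\omega|=m,\ [\omega]\subseteq S}\langle k,y_\omega\rangle A_\omega h,\ 0\Big).
\end{align*}
By Lemma \ref{le:memory}(ii) we have
\begin{equation}\label{eq:R}\|R\|\leq C(2^m/\vartheta)^C.\end{equation}
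Identifying $E^\infty\otimes I$ with $E^\infty$, we have $\|B-A\oplus E^\infty\|\leq\delta(1+\|A\|)$. We shall obtain $A'$ from the family
\[B(t)_a:=(I+tR)B_a.\]

We first show that $R$ detects the words which define $S$. By induction,
\[B_w(v,\zeta)=\Big(A_wv,\ (D_w\otimes I)\zeta+\delta\sum_{w=w'w'',\ w'\neq\emptyset}D_{w''}b\otimes A_{w'}v\Big).\]
Let $\Pi$ be the projection onto the first summand. Since $A$ is product bounded, we obtain
\begin{equation}\label{eq:B}\|A_w\|\leq\|B_w\|\leq C,\qquad\|B_w(I-\Pi)\|\leq C\gamma^{|w|}.\end{equation}
Put $\chi(w):=1$ if $w=w'\omega$ with $w'\neq\emptyset$, $|\omega|=m$ and $[\omega]\subseteq S$, and put $\chi(w):=0$ otherwise. In the first case $A_\omega A_{w'}=A_w$. Summing the errors in Lemma \ref{le:memory}(iii) over $w''$ and $\omega$ therefore gives
\begin{equation}\label{eq:detect}\|RB_w-\chi(w)\Pi B_w\|\leq C\|R\|\gamma^{|w|}+C\vartheta.\end{equation}

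Next we bound the Lyapunov exponents of $B(t)$ from above, for complex $t$. Let $N$ be the extremal norm of $B$, on the complexified space in the real case. By \eqref{eq:B} it is equivalent to the Hilbert norm with constant $C$. Let $|w|=n\geq m$, and let $s(w)$ be the sum of $\chi(w')$ over the prefixes $w'$ of $w$. The coefficient of $t$ in the polynomial $B(t)_w$ is
\[\sum_{w=w'w'',\ w'\neq\emptyset}B_{w''}RB_{w'}.\]
By \eqref{eq:B} and \eqref{eq:detect}, this differs from $s(w)B_w$ by an operator of norm at most $C(\|R\|+1+n\vartheta)$. If $n|t|N(R)\leq1$, the terms of higher degree in $t$ have total $N$-norm at most $(n|t|N(R))^2$. Using $|1+z|\leq1+\operatorname{Re}z+|z|^2$ and $\log x\leq x-1$, we deduce that
\[\log N(B(t)_w)\leq s(w)\operatorname{Re}t+C|t|(\|R\|+1+n\vartheta)+Cn^2|t|^2(1+\|R\|)^2.\]
Now take
\[n:=\left\lceil\frac{\|R\|+m}\vartheta\right\rceil,\qquad\tau:=\frac\vartheta{n(1+\|R\|)^2}.\]
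We require $\vartheta$ to be so small that $n\tau N(R)\leq1$ and $\tau\|R\|\|B\|\leq\delta$; this is possible because both quantities are at most $C\vartheta$. For every $\nu\in\Ms$ we have $\int s(x_0\cdots x_{n-1})\,d\nu=(n-m)\nu(S)$. Integrating the last inequality and using subadditivity, we obtain
\begin{equation}\label{eq:tilt}\Lambda(B(t),\nu)\leq\nu(S)\operatorname{Re}t+C_1\vartheta\tau\qquad\text{for all }\nu\in\Ms\text{ and }|t|\leq\tau.\end{equation}
By \eqref{eq:R} there is $\kappa>0$, depending only on $A$, $\delta$ and $\vartheta$, such that $e^{-\kappa m}\leq\vartheta\tau$ for every $m\geq1$ and every $S$.

It remains to obtain a lower bound, which we derive from \eqref{eq:tilt} by subharmonicity. Suppose that $\Lambda(A,\mu)\geq-e^{-\kappa m}$, and put
\[U(t):=\Lambda(B(t),\mu)-\mu(S)\operatorname{Re}t-C_1\vartheta\tau.\]
The function $t\mapsto\Lambda(B(t),\mu)$ is the decreasing limit of the subharmonic functions $2^{-k}\sum_{|w|=2^k}\mu([w])\log\|B(t)_w\|$, so $U$ is subharmonic. We have $U\leq0$ on the disc $|t|\leq\tau$ by \eqref{eq:tilt}, and $U(0)\geq-(C_1+1)\vartheta\tau$ by \eqref{eq:B}.

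Let $c_0>0$ be the harmonic measure at $0$ of the segment $[\frac14,\frac12]$ in the unit disc slit along that segment. The two-constants theorem \cite[\S4.3]{Ra95} gives $U(0)\leq c_0\max_{[\tau/4,\tau/2]}U$. Hence some \emph{real} $t\in[\tau/4,\tau/2]$ satisfies $U(t)\geq-(C_1+1)\vartheta\tau/c_0$. If $\nu\in\Mm(B(t))$, then by \eqref{eq:tilt}
\[t\nu(S)+C_1\vartheta\tau\geq\Lambda(B(t),\nu)\geq\Lambda(B(t),\mu)=U(t)+t\mu(S)+C_1\vartheta\tau.\]
Thus $\nu(S)\geq\mu(S)-4(C_1+1)\vartheta/c_0$, which is at least $\mu(S)-\eta$ if $\vartheta$ is small enough. Finally $\|B(t)-A\oplus E^\infty\|<\varepsilon$, so by Lemma \ref{le:absorb} the pair $B(t)$ is unitarily equivalent to a pair $A'$ with the required properties.\qed

\section{Proof of Proposition \ref{pr:close}}\label{se:close}

For matrices, estimates of this type were obtained in \cite{Mo10}. As there, we use a lemma of Bressaud and Quas \cite{BrQu07}: a nonempty one-step subshift of finite type with $V$ symbols and topological entropy $h$ contains a periodic orbit of period at most $1+Ve^{1-h}$.

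Let $s_j(X)$ denote the distance from $X$ to the operators of rank less than $j$. The exterior powers of $X$ satisfy $\|\wedge^kX\|=s_1(X)\cdots s_k(X)$, and $s_j(X)\to\|X\|_e$ as $j\to\infty$. For some length $\ell$ we have $\|A_u\|_e<1$ whenever $|u|=\ell$, and it follows that $\varrho(\wedge^kA)<1$ for all large $k$. We may therefore choose $k\geq1$ with
\[\varrho(\wedge^kA)=1>\varrho(\wedge^{k+1}A).\]
The pair $T:=\wedge^kA$ is product bounded; let $N$ be its extremal norm. Since $s_{k+1}(A_w)^{k+1}\leq\|\wedge^{k+1}A_w\|$, each $A_w$ is exponentially close to an operator of rank at most $k$. The map $\wedge^k$ is Lipschitz on bounded sets. So there are $C,c_1>0$ such that every $T_w$ with $|w|=n$ is within $N$-distance $\delta_n:=Ce^{-c_1n}$ of an operator of rank at most one.

Let $Z$ be the set of $x\in\Sigma_2$ such that $N(T_w)=1$ for every subword $w$ of $x$. There are words of every length with $N(T_w)=1$, and this property passes to subwords, so $Z$ is a nonempty subshift. Let $h$ be its topological entropy. Take the $e^{nh+o(n)}$ words of length $n$ occurring in $Z$ as symbols, and allow $u'$ to follow $u$ when $uu'$ occurs in $Z$. The resulting subshift of finite type has entropy at least $nh$. By the lemma of Bressaud and Quas it contains a periodic sequence $u_1u_2\cdots$ of period $e^{o(n)}$. Let $\mu_n$ be the invariant measure on the corresponding periodic orbit in $\Sigma_2$, whose period is also $e^{o(n)}$.

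Put $a_j:=N(T_{u_1\cdots u_j})$, so that $a_0=a_1=1$, and suppose that $\delta_n\leq1/12$. For $j\geq1$ let $X:=T_{u_1\cdots u_{j-1}}$ and $Y:=T_{u_{j+1}}$, and choose $P$ of rank one with $N(T_{u_j}-P)\leq\delta_n$. Since $N(T_{u_j})=N(YT_{u_j})=1$, we have
\[N(P)\leq1+\delta_n,\qquad N(YP)\geq1-\delta_n,\qquad N(PX)\geq a_j-\delta_na_{j-1}.\]
As $P$ has rank one, $N(YPX)N(P)=N(YP)N(PX)$. Hence
\[a_{j+1}\geq N(YPX)-\delta_na_{j-1}\geq(1-2\delta_n)a_j-2\delta_na_{j-1}.\]
By induction $a_{j+1}\geq(1-6\delta_n)a_j\geq a_j/2$ for every $j$. Since $\|T_w\|\leq\|A_w\|^k$, we conclude that
\[\Lambda(A,\mu_n)\geq\frac1k\Lambda(T,\mu_n)\geq\frac{\log(1-6\delta_n)}{kn}\geq-e^{-c_1n/2}\]
for all large $n$. This proves the proposition, and with it Theorem \ref{th:main}.\qed

\end{document}
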